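\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[unicode]{hyperref}
\usepackage[top=2cm, bottom=2cm, left=2.5cm, right=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand\Var{\operatorname{Var}}
\newcommand\Capa{\operatorname{Cap}}
\newcommand\dist{\operatorname{dist}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\allowdisplaybreaks

\begin{document}
\title{Expansions to all orders for the capacity of the range of simple random walk on $\mathbb{Z}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand the capacity of the range of simple random walk on $\Z^4$ to every order in $1/\log n$, in every $L^p$. The coefficients are renormalized functionals of Brownian motion, and the first two terms give the known weak law of large numbers and non-Gaussian limit theorem. We also expand the mean to every order. Its second term is $\frac{\pi^2}{8}n\log\log n/(\log n)^2$, which is larger than the standard deviation.
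\end{abstract}

\section{Introduction}
Consider a simple random walk $(X_n)_{n\geq0}$ on $\Z^4$ started at $0$, and its range $X[0,n]=\{X_0,\ldots,X_n\}$. The capacity of a finite set $F\subset\Z^4$ is
\[\Capa(F)\overset{\text{def}}{=}\sum_{x\in F}\PP^x[X_k\notin F\text{ for all }k\geq1].\]
The quantity $\Capa(X[0,n])$ measures how likely an independent walk started far away is to meet $X[0,n]$. Four is the critical dimension for this question, see \cite{La}. Write
\[v_n\overset{\text{def}}{=}\E[\Capa(X[0,n])]/n.\]
Asselah, Schapira and Sousi \cite{ASS1} showed that $v_n\sim\pi^2/(8\log n)$. Chang \cite[Theorem~1.1]{Ch} proved that $\Capa(X[0,n])/(nv_n)\to1$ in $L^2$, and the limit law of the fluctuations, which have relative size $1/\log n$, was found in \cite{ASS2}.

We show that these results are the first two terms of a complete expansion. To describe its coefficients, let $(M_t)_{t\geq0}$ be a Brownian motion in $\R^4$ with the covariance $\frac14\mathrm{Id}$ of the walk. For $\delta>0$, its Green function smoothed at time scale $\delta$ is
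\[g_\delta(x)=\int_\delta^\infty\frac{4}{\pi^2t^2}e^{-2|x|^2/t}\,\mathrm{d}t=\frac{2}{\pi^2|x|^2}\big(1-e^{-2|x|^2/\delta}\big).\]
For a path $\omega:[0,1]\to\R^4$, put $J_1^\delta(\omega)=1$ and
\[J_k^\delta(\omega)=\int_{[0,1]^k}\prod_{i=1}^{k-1}g_\delta(\omega_{t_i}-\omega_{t_{i+1}})\,\mathrm{d}t_1\cdots\mathrm{d}t_k,\qquad k\geq2.\]
We define $\Gamma_k^\delta=\Gamma_k^\delta(M)$ by the following identities of formal power series in $\lambda$:
\begin{equation}\label{eq: Gamma}
 Z^\delta(\lambda)=\sum_{k\geq1}(-1)^{k-1}\lambda^kJ_k^\delta(M),\qquad z^\delta(\lambda)=\E[Z^\delta(\lambda)],\qquad Z^\delta(\lambda)=\sum_{k\geq1}\Gamma_k^\delta\,z^\delta(\lambda)^k.
\end{equation}
Then $\Gamma_1^\delta=1$, and $\E[\Gamma_k^\delta]=0$ for $k\geq2$. With a bar denoting centering, $\Gamma_2^\delta=-\bar J_2^\delta$ and $\Gamma_3^\delta=\bar J_3^\delta-2\E[J_2^\delta]\bar J_2^\delta$.

Let $M^{(n)}_t=M_{nt}/\sqrt n$. Throughout, $X$ and $M$ are coupled in any way such that
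\begin{equation}\label{eq: coupling}
 \Big\|\sup_{t\leq n}|X_{\lceil t\rceil}-M_t|\Big\|_{L^p}=O(n^{1/3})\quad\text{for all }p<\infty.
\end{equation}
The Skorokhod embedding provides such a coupling, see \cite[Chapter~3]{LL}.

\begin{theorem}\label{thm: path}
For every $k\geq1$, as $\delta\to0$, $\Gamma_k^\delta(M)$ converges in every $L^p$, $p<\infty$, to a limit $\Gamma_k(M)$. For every $N\geq1$ and $p<\infty$,
\begin{equation}\label{eq: path}
 \bigg\|\frac{\Capa(X[0,n])}{n}-\sum_{k=1}^Nv_n^k\,\Gamma_k(M^{(n)})\bigg\|_{L^p}=O\big((\log n)^{-N-1}\big).
\end{equation}
\end{theorem}

The second result determines the expansion parameter $v_n$ to the same precision.

\begin{theorem}\label{thm: mean}
Let $x_n=\pi^2/(8v_n)$. There are real constants $a_0,a_1,\ldots$ such that for every $N\geq0$,
\begin{equation}\label{eq: implicit}
 \log n=x_n+\log x_n+\sum_{j=0}^Na_jx_n^{-j}+O\big((\log n)^{-N-1}\big).
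\end{equation}
Consequently, there are monic polynomials $P_k$ of degree $k$, with $P_1(y)=y+a_0$, such that for every $N\geq0$,
\begin{equation}\label{eq: explicit}
 \E[\Capa(X[0,n])]=\frac{\pi^2}{8}\frac{n}{\log n}\bigg(\sum_{k=0}^N\frac{P_k(\log\log n)}{(\log n)^k}+O\Big(\Big(\frac{\log\log n}{\log n}\Big)^{N+1}\Big)\bigg).
\end{equation}
\end{theorem}

In particular (see Remark~\ref{rem: consequences}), in distribution and with all moments,
\begin{equation}\label{eq: centred}
 \frac{(\log n)^2}{n}\bigg(\Capa(X[0,n])-\frac{\pi^2}{8}\frac{n}{\log n}-\frac{\pi^2}{8}\frac{n\log\log n}{(\log n)^2}\bigg)\longrightarrow\frac{\pi^2}{8}a_0+\frac{\pi^4}{64}\Gamma_2(M).
\end{equation}
We do not evaluate the constants $a_j$, and we make no claim about the convergence of either series.

The closest earlier work is \cite{ASS2}. It contains the strong law of large numbers, the leading term of the variance, and the convergence in distribution of $(\log n)^2(\Capa(X[0,n])/n-v_n)$, which corresponds to $N=2$ in \eqref{eq: path}. Dembo and Okada \cite{DO} then proved laws of the iterated logarithm, and Adhikari and Okada \cite{AO} obtained moderate deviations. These fluctuation results are centered at the exact mean. The asymptotics of the mean was derived in \cite{ASS1} from a non-intersection probability of Lawler \cite{La}. The best estimate of that probability that we know is $\frac{\pi^2}{8}(\log n)^{-1}+O((\log n)^{-28/25})$, due to Shiraishi and Watanabe \cite{SW}, and it does not detect the second term of \eqref{eq: explicit}. To our knowledge, the terms $k\geq3$ of \eqref{eq: path} and the terms $k\geq1$ of \eqref{eq: explicit} are new.

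The statement of Theorem~\ref{thm: path} is modelled on the expansions of Le Gall \cite{LG} for the area of the planar Wiener sausage and of Bass and Rosen \cite{BR} for the cardinality of the planar range; see also \cite{BI} for the mean volume of planar discrete sausages. The analogy between capacity in dimension four and volume in dimension two is a theme of \cite{ASS2}. Theorem~\ref{thm: mean} shows that for the mean it fails at the second term, since the planar expansions contain no $\log\log n$. In physics, intersections of walks were treated by perturbative renormalization by Duplantier \cite{Du}, and a $\log\log n$ term is the usual prediction of a two-loop computation of that kind.

Here is the idea of the proofs. The capacity is the sum of the entries of the inverse of the Green matrix on the range. We remove the long-range part of the Green function. The inverse of what remains is almost local, so on slowly varying functions it acts as a deterministic multiple of the occupation measure. The same holds for an explicit ``soft'' model with a free parameter $\lambda$. An induction based on the resolvent identity shows that, once $\lambda$ is tuned to match the means, the two models agree to all orders. The capacity does not depend on the cutoff $\delta$ of the soft model, and this forces $\Gamma_k^\delta$ to converge. Using the same soft model at times $n$ and $2n$ gives a recursion for $v_n$. Varying a cutoff and arguing by induction on the order is inspired by Polchinski's approach to renormalization \cite{Po}. The locality estimate is a simple form of the commutator argument of Combes and Thomas \cite{CT}. The comparison of times $n$ and $2n$ is a classical device, used for other functionals in \cite{SW}.

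\paragraph{Organization of the paper}
Section~\ref{sect: notation} lists the notation. Theorem~\ref{thm: path} is proved in Section~\ref{sect: path} and Theorem~\ref{thm: mean} in Section~\ref{sect: mean}.

\section{Notation}\label{sect: notation}
\begin{itemize}
 \item $|x|$ is the Euclidean norm, $\kappa=4/\pi^2$, $\epsilon_n=1/\log n$ and $h_n=\log\log n$.
 \item Green function of the walk: $G(x)=\sum_{k\geq0}\PP[X_k=x]$.
 \item Range during an interval $I$ of integers: $X(I)=\{X_k:k\in I\}$.
 \item Orders of magnitude: $Y_n=O_*(\epsilon_n^k)$ means that $\|Y_n\|_{L^p}=O(\epsilon_n^{k-\gamma})$ for all $p<\infty$ and $\gamma>0$. If $Y_n$ depends on further parameters, the bounds are uniform over their stated ranges. By H\"older's inequality, such bounds can be multiplied. We call $Y_n$ \emph{negligible} if it is $O_*(\epsilon_n^k)$ for every $k$.
 \item Plane waves: $e_\xi(x)=\exp(\mathrm{i}\,\xi\cdot x/\sqrt n)$ for $\xi\in\R^4$.
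 \item Spectral measures: $\mu_s(\mathrm{d}\xi)=8(2\pi)^{-4}|\xi|^{-2}e^{-s|\xi|^2/8}\mathrm{d}\xi$, with $\mu_\infty=0$ and $g_\infty=0$. Thus $\mu_s(\R^4)=\kappa/s$ and
 \begin{equation}\label{eq: Fourier}
  g_{ns}(x)=\frac1ng_s(x/\sqrt n)=\frac1n\int e_\xi(x)\,\mu_s(\mathrm{d}\xi).
 \end{equation}
 We denote by $\nu_s$ the sum of $\mu_s$ and a unit mass at $0$.
 \item Norms: for a bounded kernel $S$ on $\R^4\times\R^4$ and $r\in(0,1]$, $\|S\|_{(r)}$ is the norm of the integral operator on $L^2(\nu_r)$ with kernel $S$. Since $\nu_r(\{0\})=1$ and $\nu_r\leq\nu_t$ for $t\leq r$,
 \begin{equation}\label{eq: norms}
  |S(0,0)|\leq\|S\|_{(r)}\leq\|S\|_{(t)},\qquad t\leq r.
 \end{equation}
 \item Truncations: $Z_N^\delta$ and $z_N^\delta$ consist of the terms of degree at most $N$ of $Z^\delta$ and $z^\delta$.
\end{itemize}

\section{\texorpdfstring{Fluctuations: expansion of $\Capa(X[0,n])$ around its mean}{Fluctuations: expansion of Cap(X[0,n]) around its mean}}\label{sect: path}
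The proof of Theorem~\ref{thm: path} comes at the end of this section, after a series of lemmas. The first two are quoted from the literature.

\begin{lemma}[{\cite[Theorem~4.3.1 and Proposition~4.6.4]{LL}}]\label{lem: Green}
For $x\neq0$, $G(x)=\frac{2}{\pi^2}|x|^{-2}+O(|x|^{-4})$. For a finite set $F$ and $x\in F$,
\[\sum_{y\in F}G(x-y)\,\PP^y[X_k\notin F\text{ for all }k\geq1]=1.\]
\end{lemma}

\begin{lemma}[{\cite[Corollary~1.4]{ASS1}}]\label{lem: first order}
$\lim_{n\to\infty}v_n\log n=\pi^2/8$.
\end{lemma}

Next we bound the time spent by the walk in balls. Let
\[H(R)=\max_{x\in\Z^4}\#\{1\leq k\leq n:|X_k-x|\leq R\},\qquad\Lambda_s=\max_{x\in\Z^4}\sum_{k=1}^ng_{ns}(x-X_k).\]

\begin{lemma}\label{lem: occupation}
For $R\geq1$, $s\in[1/n,1]$ and $p<\infty$, we have $\E[H(R)]\leq Cn^{1/4}R^{3/2}$ and $\|\Lambda_s\|_{L^p}\leq C_p\log^2(2/s)$.
\end{lemma}
\begin{proof}
From any starting point, the total time spent in a ball of radius $2R$ has mean at most $CR^2$. By the Markov property, its $q$-th moment is at most $q!(CR^2)^q$. Let $H_k=\#\{1\leq l\leq n:|X_l-X_k|\leq2R\}$. Each of the $H(R)$ times $k$ spent in a maximizing ball satisfies $H_k\geq H(R)$, so $H(R)^q\leq\sum_kH_k^{q-1}$. Running the walk forwards and backwards from time $k$, we get
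\[\E[H(R)^q]\leq n(CqR^2)^{q-1}\quad\text{for all integers }q\geq1.\]
The case $q=4$ gives the first bound. For $R^2\leq n$, the choice $q=\lceil p+\log(n/R^2)\rceil$ gives $\|H(R)\|_{L^p}\leq C_pR^2\log(2n/R^2)$. Since $g_m(x)\leq C/(m+|x|^2)$,
\[\Lambda_s\leq C+C\sum_{j\geq0:\,4^js\leq1}\frac{H(2^j\sqrt{ns})}{4^jns},\]
and the second bound follows.
\end{proof}

We now introduce the two models. Each consists of a weight $w_I$ on $X(I)$ for every finite interval $I$, a number $\alpha\geq0$, and functions $F_m$ on $\Z^4$ for $m\in[m_0,\infty]$.
\begin{itemize}
 \item \emph{Hard model}: $w_I=1_{X(I)}$, $\alpha=0$ and $F_m=G-g_m$. Here $m_0\geq1$ is an absolute constant, fixed in Lemma~\ref{lem: operators}.
 \item \emph{Soft model} with parameters $\lambda\in(0,1]$ and $m_0\geq1$: $w_I(x)=\#\{k\in I:X_k=x\}$, $\alpha=1/\lambda$ and $F_m=g_{m_0}-g_m$.
\end{itemize}
In both cases we use the bilinear pairing $\langle f,f'\rangle_I=\sum_xf(x)f'(x)w_I(x)$, the norm $\|f\|_I=\langle\bar f,f\rangle_I^{1/2}$ of $\ell^2(w_I)$, and the real symmetric operator on $\ell^2(w_I)$ given by
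\[A_{I,m}f(x)=\alpha f(x)+\sum_yF_m(x-y)f(y)w_I(y),\qquad x\in X(I).\]
The index $I$ is omitted when $I=[1,n]$. Constants never depend on the parameters of the soft model.

\begin{lemma}\label{lem: operators}
If the constant $m_0$ of the hard model is large enough, then in both models $A_{I,m}$ is nondecreasing in $m$, $A_{I,m}\geq1/4$, and
\begin{equation}\label{eq: decay}
 |F_m(x)|\leq C\min\{|x|^{-2},m|x|^{-4}\},\qquad x\neq0.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq: Fourier}, $g_m-g_{m'}$ is positive semidefinite for $m\leq m'$. This gives the monotonicity, and $A_{I,m}\geq1/\lambda$ in the soft model. In both models $|F_m(x)|\leq C|x|^{-2}e^{-2|x|^2/m}+C|x|^{-4}$ by Lemma~\ref{lem: Green}, which gives \eqref{eq: decay}.

Let $\psi(\theta)=1-\frac14\sum_j\cos\theta_j$, so that $\psi(\theta)\leq\min\{2,|\theta|^2/8\}$. On $[-\pi,\pi]^4$, the Fourier symbol of $G-g_m$ is
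\[\frac1{\psi(\theta)}-\sum_{k\in\Z^4}\frac{8e^{-m|\theta+2\pi k|^2/8}}{|\theta+2\pi k|^2}\geq\frac{1-e^{-m\psi(\theta)}}{\psi(\theta)}-Ce^{-cm}\geq\frac{1-e^{-2m}}2-Ce^{-cm}.\]
This is at least $1/4$ for large $m$.
\end{proof}

For $s\in[m_0/n,\infty]$, define
\[T_s(\xi,\eta)=\frac1n\langle e_{-\xi},A_{ns}^{-1}e_\eta\rangle,\qquad u_n(s)=\E[T_s(0,0)],\qquad D(\xi,\eta)=\frac1n\sum_{k=1}^ne_{\eta-\xi}(X_k).\]
Then $|T_s|\leq4$, $|D|\leq1$ and $D(0,0)=1$. In the hard model, Lemma~\ref{lem: Green} gives
\begin{equation}\label{eq: T is Cap}
 T_\infty(0,0)=\Capa(X([1,n]))/n=\Capa(X[0,n])/n+O(1/n).
\end{equation}
The next lemma says that, for small $s$, the kernel $T_s$ is close to a deterministic multiple of $D$.

\begin{lemma}\label{lem: averaging}
In both models, for $s\in[m_0/n,1]$, $r\in(0,1]$, $p\geq2$ and $n\leq n'\leq2n$,
\begin{align}
 \big\|\,\|T_s-u_n(s)D\|_{(r)}\big\|_{L^p}&\leq C_p\,r^{-2}s^{1/(24p)},\label{eq: averaging}\\
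 |u_n(s)-u_{n'}(ns/n')|&\leq Cs^{1/24}.\label{eq: two lengths}
\end{align}
\end{lemma}
\begin{proof}
Put $m=ns$. Let $b\leq n$ be any positive integer with $\frac12\leq b/(ns^{1/12})\leq2$, and let
\[u=b^{-1}\E\big[\langle1,A_{[1,b],m}^{-1}1\rangle_{[1,b]}\big]\in[0,4].\]
We will prove that
\begin{equation}\label{eq: pointwise}
 \E|T_s(\xi,\eta)-uD(\xi,\eta)|\leq C(1+|\xi|+|\eta|)s^{1/24}.
\end{equation}
Let us first deduce the lemma. The case $\xi=\eta=0$ gives $|u_n(s)-u|\leq Cs^{1/24}$. The value $b=\lceil ns^{1/12}\rceil$ is allowed both for $(n,s)$ and for $(n',ns/n')$, and $m$ is the same in the two cases. Hence so is $u$, and \eqref{eq: two lengths} follows. Moreover, \eqref{eq: pointwise} holds with $u_n(s)$ in place of $u$. The kernel $S=T_s-u_n(s)D$ is bounded by $8$, and we have $\nu_r(\R^4)\leq C/r$ and $\int|\xi|\,\nu_r(\mathrm{d}\xi)\leq Cr^{-3/2}$. Bounding the operator norm by the Hilbert--Schmidt norm,
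\[\E\big[\|S\|_{(r)}^p\big]\leq(C/r)^{p-2}\iint8\,\E|S|\,\mathrm{d}\nu_r\mathrm{d}\nu_r\leq C_p\,r^{-p-1/2}s^{1/24},\]
which implies \eqref{eq: averaging}.

To prove \eqref{eq: pointwise}, cut $[1,n]$ into $L=\lceil n/b\rceil\leq4s^{-1/12}$ consecutive intervals $I_1,\ldots,I_L$. All have length $b$ except the last, which may be shorter. We abbreviate the index $I_i$ to $i$, and set
\[f=e_{-\xi},\qquad f'=e_\eta,\qquad q=A_m^{-1}f,\qquad q_i=A_{i,m}^{-1}f'.\]
Then $nT_s(\xi,\eta)=\langle q,f'\rangle$, $\|q\|^2\leq16n$ and $\sum_i\|q_i\|_i^2\leq16n$. Let $R=\sqrt n\,s^{1/8}\geq1$ and
\[\varphi_i(x)=\min\Big\{1,\ R^{-1}\dist\Big(x,\bigcup_{j\neq i}X(I_j)\Big)\Big\}.\]
The function $\varphi_i$ is $R^{-1}$-Lipschitz and vanishes on the other pieces of the range. In particular $\varphi_iw=\varphi_iw_i$.

\emph{Step 1: a commutator estimate.} Substitute $f=A_mq$ and $f'=A_{i,m}q_i$ in the left side below. The terms containing $\alpha$ cancel, and we obtain
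\[\langle\varphi_iq_i,f\rangle_i-\langle\varphi_iq,f'\rangle=\sum_{x,y}\big(\varphi_i(y)-\varphi_i(x)\big)F_m(x-y)\,q(x)q_i(y)\,w(x)w_i(y).\]
By Schur's test, the modulus of the right side is at most $16n\Theta/R$, where
\[\Theta=\sup_{x\in\Z^4}\sum_{k=1}^n|x-X_k|\,|F_m(x-X_k)|\leq C\sum_{j\geq0}H(2^j)\min\{2^{-j},m8^{-j}\}\]
by \eqref{eq: decay}. Lemma~\ref{lem: occupation} gives $\E[\Theta]\leq C(nm)^{1/4}=C\sqrt n\,s^{1/4}$. Summing over $i$,
\begin{equation}\label{eq: step1}
 \E\sum_i\big|\langle\varphi_iq_i,f\rangle_i-\langle\varphi_iq,f'\rangle\big|\leq Cns^{-\frac1{12}+\frac14-\frac18}=Cns^{1/24}.
\end{equation}

\emph{Step 2: removing the cutoffs.} Call $k\in I_i$ bad if $\varphi_i(X_k)<1$, and let $B$ be the number of bad times in $[1,n]$. On $X(I_i)$ we have $\sum_j\varphi_j=\varphi_i$. Therefore $\|(1-\sum_i\varphi_i)f'\|^2\leq B$ and $\sum_i\|(1-\varphi_i)f\|_i^2\leq B$. By the Cauchy--Schwarz inequality,
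\[\Big|\langle q,f'\rangle-\sum_i\langle\varphi_iq,f'\rangle\Big|+\sum_i\big|\langle(1-\varphi_i)q_i,f\rangle_i\big|\leq8\sqrt{nB}.\]
The process $G(X_l)$ is a positive supermartingale, and $G(x)\geq cR^{-2}$ for $|x|\leq R$. Hence, for $j\geq1$,
\[\PP[\exists\,l\geq j:|X_l|\leq R]\leq CR^2\,\E[G(X_j)]=CR^2\sum_{l\geq j}\PP[X_l=0]\leq CR^2/j.\]
A time $k\in I_i$ at distance $j$ from $\Z\setminus I_i$ is thus bad with probability at most $\min\{1,CR^2/j\}\leq CR/\sqrt j$. It follows that $\E[B]\leq CLR\sqrt b\leq Cns^{1/12}$. Together with \eqref{eq: step1}, this gives
\begin{equation}\label{eq: step2}
 \E\Big|nT_s(\xi,\eta)-\sum_i\langle f,A_{i,m}^{-1}f'\rangle_i\Big|\leq Cns^{1/24}.
\end{equation}

\emph{Step 3: averaging over the pieces.} Let $y_i=X_{(i-1)b}$ and $W_i=\langle1,A_{i,m}^{-1}1\rangle_i\in[0,4b]$. On $X(I_i)$, replace $f$ and $f'$ by their values at $y_i$. This changes each of $\langle f,A_{i,m}^{-1}f'\rangle_i$ and $u\sum_{k\in I_i}(ff')(X_k)$ by at most
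\[4b(|\xi|+|\eta|)\,n^{-1/2}\max_{k\in I_i}|X_k-y_i|.\]
The expected sum of these errors is at most $Cn(|\xi|+|\eta|)\sqrt{b/n}\leq Cn(|\xi|+|\eta|)s^{1/24}$. It remains to bound
\[\sum_{i=1}^L(ff')(y_i)\,(W_i-u|I_i|).\]
By translation invariance, $W_i$ is a function of the increments of the walk during $I_i$. The terms with $i<L$ are therefore martingale differences. All terms are bounded by $4b$, so the sum has $L^1$ norm at most $4b\sqrt L+4b\leq Cns^{1/24}$. With \eqref{eq: step2}, this proves \eqref{eq: pointwise}.
\end{proof}

From now on, $T_s$ and $u_n$ refer to the hard model. We write $\tilde T_s$ and $\tilde u_n$ for the soft model with $m_0=n\delta$, where
\begin{equation}\label{eq: parameters}
 \tfrac14h_n^2\leq\log(1/\delta)\leq4h_n^2,\qquad0<\lambda\leq3\epsilon_n.
\end{equation}
We will use the decreasing sequence of scales
\[s_j=s_j(n)=\exp\big(-h_n^{2-1/(j+1)}\big),\qquad j\geq1.\]
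For fixed $j$ and large $n$, we have $s_j\geq\delta=n^{-o(1)}$. By Lemma~\ref{lem: occupation}, $\Lambda_{s_j}$ and $\Lambda_\delta$ are $O_*(1)$. For every $c>0$, the numbers $s_1^c$ and $s_j^{-2}s_{j+1}^c$ are negligible. So by \eqref{eq: averaging},
\begin{equation}\label{eq: negligible}
 \|T_{s_{j+1}}-u_n(s_{j+1})D\|_{(s_j)}\quad\text{and}\quad\|\tilde T_{s_{j+1}}-\tilde u_n(s_{j+1})D\|_{(s_j)}\quad\text{are negligible.}
\end{equation}
The following lemma is the main step. It says that matching a single number makes the two models agree to all orders.

\begin{lemma}\label{lem: comparison}
Let $(\delta,\lambda,\sigma)$ range over a set, depending on $n$, of triples satisfying \eqref{eq: parameters} and $\sigma\in[s_2,\infty]$. If $u_n(\sigma)-\tilde u_n(\sigma)$ is negligible, then $T_s(0,0)-\tilde T_s(0,0)$ is negligible, uniformly in $s\in[s_2,\infty]$.
\end{lemma}
\begin{proof}
\emph{Step 1: a priori bounds.} We show that for each fixed $j$, uniformly in $s\in[s_j,\infty]$,
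\begin{equation}\label{eq: a priori}
 \|D\|_{(s_j)}=O_*(1),\qquad\|T_s\|_{(s_j)}+\|\tilde T_s\|_{(s_j)}=O_*(\epsilon_n).
\end{equation}
Let $r=s_j$ and $t=s_{j+1}$. For $\phi\in L^2(\nu_r)$, put $f=\int\phi(\eta)e_\eta\,\nu_r(\mathrm{d}\eta)$. The quadratic form of $D$ at $\phi$ is $\frac1n\sum_k|f(X_k)|^2$. By duality and \eqref{eq: Fourier}, $\|D\|_{(r)}$ is the norm of the matrix $(\frac1n+g_{nr}(X_k-X_l))_{1\leq k,l\leq n}$, which is at most $1+\Lambda_r=O_*(1)$.

The quadratic form of $T_s$ or $\tilde T_s$ at $\phi$ is $\frac1n\langle\bar f,A_{ns}^{-1}f\rangle$ in the respective model. It is nonnegative and nonincreasing in $s$. In the soft model $A_{ns}^{-1}\leq\lambda$, so $\|\tilde T_s\|_{(r)}\leq\lambda\|D\|_{(r)}=O_*(\epsilon_n)$.

In the hard model $\|T_s\|_{(r)}\leq\|T_t\|_{(r)}$, so by \eqref{eq: negligible} it suffices to show that $u_n(t)=O_*(\epsilon_n)$. The operator $A_\infty-A_{nt}$ has kernel $g_{nt}$ and norm at most $\Lambda_t$. Hence $A_\infty\leq(1+4\Lambda_t)A_{nt}$, and taking inverses,
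\[T_t(0,0)\leq(1+4\Lambda_t)\,T_\infty(0,0).\]
By \eqref{eq: T is Cap}, $T_\infty(0,0)$ lies in $[0,1]$ and has mean at most $v_n$. H\"older's inequality gives $u_n(t)\leq\|1+4\Lambda_t\|_{L^p}\,v_n^{1-1/p}$ for every $p$. By Lemma~\ref{lem: first order}, this proves \eqref{eq: a priori}.

\emph{Step 2: induction on the order.} We prove by induction on $k\geq1$ the statement
\begin{equation}\label{eq: induction}
 \text{for every fixed }j\geq2,\qquad\|T_s-\tilde T_s\|_{(s_j)}=O_*(\epsilon_n^k)\quad\text{uniformly in }s\in[s_j,\infty].
\end{equation}
In view of \eqref{eq: norms}, this implies the lemma. The case $k=1$ follows from \eqref{eq: a priori}. Assume \eqref{eq: induction} for some $k$. Fix $j\geq2$, and let $t=s_{j+1}$ and $s\geq s_j$. For two kernels, write
\[(S*S')(\xi,\eta)=\int S(\xi,\zeta)S'(\zeta,\eta)\,(\mu_t-\mu_s)(\mathrm{d}\zeta).\]
Since $0\leq\mu_t-\mu_s\leq\nu_t$, we have $\|S*S'\|_{(t)}\leq\|S\|_{(t)}\|S'\|_{(t)}$. In both models, $A_{ns}-A_{nt}$ has kernel $g_{nt}-g_{ns}$. So \eqref{eq: Fourier} and the identity $A_{ns}^{-1}=A_{nt}^{-1}-A_{nt}^{-1}(A_{ns}-A_{nt})A_{ns}^{-1}$ give
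\[T_s=T_t-T_t*T_s,\qquad\tilde T_s=\tilde T_t-\tilde T_t*\tilde T_s.\]
Subtracting, we find
\begin{equation}\label{eq: difference}
 T_s-\tilde T_s=\big(u_n(t)-\tilde u_n(t)\big)D+Q_s,
\end{equation}
where
\[Q_s=\big(T_t-u_n(t)D\big)-\big(\tilde T_t-\tilde u_n(t)D\big)-(T_t-\tilde T_t)*T_s-\tilde T_t*(T_s-\tilde T_s).\]
The first two terms of $Q_s$ are negligible in the norm $\|\cdot\|_{(s_j)}$, by \eqref{eq: negligible}. The last two are $O_*(\epsilon_n^{k+1})$ in the larger norm $\|\cdot\|_{(t)}$, by \eqref{eq: a priori} and \eqref{eq: induction} with $j+1$ in place of $j$. Thus $\|Q_s\|_{(s_j)}=O_*(\epsilon_n^{k+1})$.

Now take $s=\sigma$ in \eqref{eq: difference}, evaluate at $(0,0)$ and take expectations. The left side is negligible by hypothesis, and $D(0,0)=1$. Hence $u_n(t)-\tilde u_n(t)=O_*(\epsilon_n^{k+1})$. Inserting this in \eqref{eq: difference} for general $s\geq s_j$ gives \eqref{eq: induction} for $k+1$.
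\end{proof}

The last lemma removes the cutoff $\delta$. Call $\delta$ \emph{admissible for $n$} if $\frac12h_n^2\leq\log(1/\delta)\leq3h_n^2$.

\begin{lemma}\label{lem: cutoff}
Let $Y_k^\delta(M)$, for $k\geq0$ and $\delta\in(0,1]$, be functionals of $(M_t)_{t\leq1}$ with finite moments of all orders. Suppose that there are random variables $S_n$, not depending on $\delta$, such that for every $N$,
\[S_n=\sum_{k=0}^Nv_n^k\,Y_k^\delta(M^{(n)})+O_*(\epsilon_n^{N+1})\]
uniformly in $\delta$ admissible for $n$. Then, as $\delta\to0$, each $Y_k^\delta(M)$ converges in every $L^p$ to a limit $Y_k(M)$, and $\|S_n-\sum_{k=0}^Nv_n^kY_k(M^{(n)})\|_{L^p}=O(\epsilon_n^{N+1})$ for all $N$ and $p<\infty$.
\end{lemma}
\begin{proof}
Fix $N$ and $p$. For small $\delta$ and $\delta'\in[\delta^2,\delta]$, put $y=\exp\sqrt{\log(1/\delta)}$ and $n_i=\lfloor e^{iy}\rfloor$ for $1\leq i\leq N+1$. Since $h_{n_i}=\sqrt{\log(1/\delta)}+O(1)$, both $\delta$ and $\delta'$ are admissible for each $n_i$. Subtract the two expansions of $S_{n_i}$. As $M^{(n_i)}$ has the law of $M$,
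\[\Big\|\sum_{k=0}^N(yv_{n_i})^k\,y^{-k}\big(Y_k^\delta(M)-Y_k^{\delta'}(M)\big)\Big\|_{L^p}\leq Cy^{-N},\qquad1\leq i\leq N+1.\]
By Lemma~\ref{lem: first order}, $yv_{n_i}\to\pi^2/(8i)$ as $\delta\to0$. These limits are distinct, so the Vandermonde matrix $((yv_{n_i})^k)_{i,k}$ has a bounded inverse. Hence $\|Y_k^\delta-Y_k^{\delta'}\|_{L^p}\leq Cy^{k-N}$ for $k\leq N$.

Here $N$ is arbitrary. Summing along $\delta,\delta^2,\delta^4,\ldots$, we see that $Y_k^\delta$ converges and that $\|Y_k^\delta-Y_k\|_{L^p}=O(y^{-K})$ for every $K$. For the admissible value $\delta=\exp(-h_n^2)$ we have $y=\log n$, so replacing $Y_k^\delta$ by $Y_k$ in the hypothesis causes a negligible error. Doing this with $N+1$ in place of $N$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: path}]
Let $(\delta,\lambda)$ satisfy \eqref{eq: parameters}. In the soft model $A_\infty=\lambda^{-1}+K$, where $K\geq0$ has kernel $g_{n\delta}$. With $\omega^n_t=X_{\lceil nt\rceil}/\sqrt n$, we have by \eqref{eq: Fourier}
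\[\tfrac1n\langle1,K^{k-1}1\rangle=J_k^\delta(\omega^n)\leq\Lambda_\delta^{k-1}=O_*(1).\]
Since $g_\delta\leq C/\delta$ and $|\nabla g_\delta|\leq C\delta^{-3/2}$, the functional $J_k^\delta$ is $C_k\delta^{-k}$-Lipschitz for the uniform norm. By \eqref{eq: coupling}, $J_k^\delta(\omega^n)-J_k^\delta(M^{(n)})$ is negligible. In particular,
\begin{equation}\label{eq: J bound}
 J_k^\delta(M)=O_*(1).
\end{equation}
We apply the inequality $|(1+x)^{-1}-\sum_{k=0}^{N-1}(-x)^k|\leq x^N$, valid for all $x\geq0$, to the operator $\lambda K$. With $Z_N^\delta$ evaluated on the path $M^{(n)}$, this gives for every $N$
\begin{equation}\label{eq: soft}
 \tilde T_\infty(0,0)=Z_N^\delta(\lambda)+O_*(\epsilon_n^{N+1}),\qquad\tilde u_n(\infty)=z_N^\delta(\lambda)+O_*(\epsilon_n^{N+1}).
\end{equation}

Now let $\delta$ be admissible for $n$. The number $\tilde u_n(\infty)$ is continuous in $\lambda$ and lies between $\lambda-\lambda^2\E[\Lambda_\delta]$ and $\lambda$. For large $n$, we can therefore choose
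\begin{equation}\label{eq: tuning}
 \lambda\in[v_n,2v_n]\quad\text{such that}\quad\tilde u_n(\infty)=v_n.
\end{equation}
This $\lambda$ satisfies \eqref{eq: parameters}, because $\pi^2/4<3$. By \eqref{eq: T is Cap}, Lemma~\ref{lem: comparison} applies with $\sigma=\infty$. Together with \eqref{eq: soft}, it yields
\[\Capa(X[0,n])/n=Z_N^\delta(\lambda)+O_*(\epsilon_n^{N+1}),\qquad v_n=z_N^\delta(\lambda)+O_*(\epsilon_n^{N+1}).\]
By \eqref{eq: Gamma}, the polynomial $Z_N^\delta(\lambda)-\sum_{k=1}^N\Gamma_k^\delta z_N^\delta(\lambda)^k$ in $\lambda$ has only terms of degree greater than $N$. Its coefficients, like the $\Gamma_k^\delta$, are fixed polynomials in the $J_i^\delta$ and their means, so they are $O_*(1)$ by \eqref{eq: J bound}. Therefore
\[\frac{\Capa(X[0,n])}n=\sum_{k=1}^Nv_n^k\,\Gamma_k^\delta(M^{(n)})+O_*(\epsilon_n^{N+1})\]
uniformly in admissible $\delta$. Lemma~\ref{lem: cutoff} completes the proof.
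\end{proof}

\section{\texorpdfstring{The mean: $\E[\Capa(X[0,n])]$ has a $\log\log n$ correction}{The mean: E[Cap(X[0,n])] has a log log n correction}}\label{sect: mean}
To prove Theorem~\ref{thm: mean}, we expand $1/v_{2n}-1/v_n$ in powers of $v_n$ and solve the resulting recursion. The first coefficient of this expansion produces the term $\log n$ in $x_n$, and the second produces $\log\log n$. We first record what the two theorems give together.

\begin{rem}\label{rem: consequences}
The convergence \eqref{eq: centred} follows from \eqref{eq: path} with $N=2$ and \eqref{eq: explicit} with $N=1$, because $\Gamma_2(M^{(n)})$ has the law of $\Gamma_2(M)$. By \eqref{eq: path}, $\frac{\pi^4}{64}\Gamma_2(M)$ has the limit law of \cite[Theorem~1.2]{ASS2}, which is shown there to be non-degenerate and non-Gaussian. Since \eqref{eq: path} holds in every $L^p$, it also gives expansions of all moments. For the ratio that was shown to tend to $0$ in \cite[Theorem~1.1]{Ch}, we get for every $N\geq2$
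\[\frac{\Var(\Capa(X[0,n]))}{\E[\Capa(X[0,n])]^2}=\sum_{\substack{j,k\geq2\\j+k\leq N+2}}\E[\Gamma_j\Gamma_k]\,v_n^{j+k-2}+O\big((\log n)^{-N-1}\big).\]
In particular, this ratio equals
\[\frac{\pi^4\,\E[\Gamma_2^2]}{64(\log n)^2}\Big(1+\frac{2\log\log n+O(1)}{\log n}\Big).\]
\end{rem}

The first two coefficients of the recursion come from the following computation. Write $j_k(\delta)=\E[J_k^\delta(M)]$ and $V(\delta)=j_3(\delta)-j_2(\delta)^2$.

\begin{lemma}\label{lem: two loops}
As $\delta\to0$, $j_2(\delta)=2\kappa\log(1/\delta)-2\kappa+o(1)$ and $V(\delta)\sim4\kappa^2\log(1/\delta)$.
\end{lemma}
\begin{proof}
By the semigroup property, $\E[g_\delta(M_t)]=g_{\delta+t}(0)=\kappa/(\delta+t)$. Hence
\[j_2(\delta)=2\kappa\int_0^1\frac{1-t}{\delta+t}\,\mathrm{d}t=2\kappa\big((1+\delta)\log(1+1/\delta)-1\big),\]
which gives the first claim.

Let $U_t=\int_0^tg_1(M_s)\,\mathrm{d}s$, so that $\E[U_t]=\kappa\log(1+t)$. The number $V(\delta)$ is the variance of $\int_0^1g_\delta(M_s-M_t)\,\mathrm{d}s$ when $t$ is uniform on $[0,1]$ and independent of $M$. For fixed $t$, by scaling, this integral is distributed as the sum of independent copies of $U_{t/\delta}$ and $U_{(1-t)/\delta}$. Its conditional mean is $2\kappa\log(1/\delta)+\kappa\log((\delta+t)(\delta+1-t))$, whose variance in $t$ is bounded. Thus
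\begin{equation}\label{eq: V}
 V(\delta)=2\int_0^1\Var(U_{t/\delta})\,\mathrm{d}t+O(1).
\end{equation}
Let $f$ be the smooth function with $f(0)=0$ and $f'(y)=\kappa(y-1+e^{-y})/y^2$. For $y=2|x|^2$,
\[\tfrac18\Delta_x[f(2|x|^2)]=yf''(y)+2f'(y)=\kappa(1-e^{-y})/y=g_1(x).\]
Put $Y_t=2|M_t|^2$. By It\^o's formula, $U_t=f(Y_t)-\mathcal N_t$, where $\mathcal N$ is a martingale with bracket $\int_0^t2Y_sf'(Y_s)^2\,\mathrm{d}s$. We have $2yf'(y)^2=2\kappa g_1(x)+O((1+y)^{-2})$ and
\[\E\int_0^\infty(1+Y_s)^{-2}\,\mathrm{d}s=\int_{\R^4}\frac{\kappa\,\mathrm{d}x}{2|x|^2(1+2|x|^2)^2}<\infty.\]
So $\E[\mathcal N_t^2]=2\kappa^2\log(1+t)+O(1)$. Moreover, $f(y)-\kappa\log(1+y)$ is bounded, $Y_t$ has the law of $tY_1$, and $|\log(1+tY_1)-\log(1+t)|\leq|\log Y_1|$. Hence $\Var(f(Y_t))=O(1)$. By the Cauchy--Schwarz inequality,
\[\Var(U_t)=2\kappa^2\log(1+t)+O\big(1+\sqrt{\log(1+t)}\big),\]
and the second claim follows from \eqref{eq: V}.
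\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: mean}]
\emph{Step 1: one soft model for two lengths.} Let $n\leq n'\leq2n$ and $\rho=n'/n$. Let $\delta$ be admissible for $n$, and choose $\lambda$ as in \eqref{eq: tuning}. By Lemma~\ref{lem: comparison}, $u_n(s_1(n))-\tilde u_n(s_1(n))$ is negligible.

At length $n'$ we keep the same parameters $\lambda$ and $m_0=n\delta=n'(\delta/\rho)$. Put $\sigma=s_1(n)/\rho$. By \eqref{eq: two lengths}, applied to both models, $u_{n'}(\sigma)-\tilde u_{n'}(\sigma)$ is negligible. For large $n$, the pair $(\delta/\rho,\lambda)$ satisfies \eqref{eq: parameters} at length $n'$, and $\sigma\geq s_2(n')$. Lemma~\ref{lem: comparison} at length $n'$ and \eqref{eq: T is Cap} now show that $v_{n'}-\tilde u_{n'}(\infty)$ is negligible. By \eqref{eq: soft}, for every $N$,
\begin{equation}\label{eq: both}
 v_n=z_N^\delta(\lambda)+O_*(\epsilon_n^{N+1}),\qquad v_{n'}=z_N^{\delta/\rho}(\lambda)+O_*(\epsilon_n^{N+1}).
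\end{equation}

\emph{Step 2: the recursion.} As a formal series, $1/z^\delta(\lambda)=1/\lambda+j_2(\delta)-V(\delta)\lambda+\cdots$. We can therefore define numbers $d_k(\delta,\rho)$ by the formal identity
\[\frac1{z^{\delta/\rho}(\lambda)}-\frac1{z^\delta(\lambda)}=\sum_{k\geq0}d_k(\delta,\rho)\,z^\delta(\lambda)^k,\]
and the first two are
\[d_0(\delta,\rho)=j_2(\delta/\rho)-j_2(\delta),\qquad d_1(\delta,\rho)=V(\delta)-V(\delta/\rho).\]
All coefficients in this identity are fixed polynomials in the $j_i(\delta)$ and $j_i(\delta/\rho)$, so they are $O_*(1)$ by \eqref{eq: J bound}. The value of $\lambda$ in \eqref{eq: both} is of exact order $\epsilon_n$. Using \eqref{eq: both} with $N+2$ in place of $N$, we get
\begin{equation}\label{eq: recursion}
 \frac1{v_{n'}}-\frac1{v_n}=\sum_{k=0}^Nd_k(\delta,\rho)\,v_n^k+O_*(\epsilon_n^{N+1}),
\end{equation}
uniformly in $n'$ and in admissible $\delta$. Recall that $x_n=1/(2\kappa v_n)\sim\log n$. The case $N=0$ and Lemma~\ref{lem: two loops} give
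\begin{equation}\label{eq: slow}
 x_{n'}-x_n=\log(n'/n)+o(1)\quad\text{uniformly in }n'\in[n,2n].
\end{equation}
Now take $\rho=2$ in \eqref{eq: recursion} and apply Lemma~\ref{lem: cutoff} to the constants $d_k(\delta,2)$. They converge to limits $d_k$, and \eqref{eq: recursion} holds for $n'=2n$ with coefficients $d_k$ and error $O(\epsilon_n^{N+1})$. By Lemma~\ref{lem: two loops}, $d_0=2\kappa\log2$. Since the limit $d_1$ exists, it equals the Ces\`aro limit along $\delta=2^{-i}$:
\[d_1=\lim_{i\to\infty}\frac{V(1)-V(2^{-i})}{i}=-4\kappa^2\log2.\]
So there are constants $c_2,c_3,\ldots$ such that for every $N\geq1$,
\begin{equation}\label{eq: x recursion}
 x_{2n}=x_n+\log2-\frac{\log2}{x_n}+\sum_{k=2}^Nc_kx_n^{-k}+O(\epsilon_n^{N+1}).
\end{equation}

\emph{Step 3: solving the recursion.} By \eqref{eq: x recursion}, the increment of $x+\log x$ from $x_n$ to $x_{2n}$ has an expansion to all orders in $1/x_n$. Its constant term is $\log2$, and the coefficient of $1/x_n$ vanishes. For $j\geq1$, the increment of $x^{-j}$ also has such an expansion, with leading term $-j(\log2)x_n^{-j-1}$. Hence we can choose $a_1,a_2,\ldots$ successively so that, for every $N\geq0$, the function
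\[\Phi_N(n)=x_n+\log x_n+\sum_{j=1}^Na_jx_n^{-j}-\log n\]
satisfies $\Phi_N(2n)-\Phi_N(n)=O(\epsilon_n^{N+2})$. These errors are summable along $n,2n,4n,\ldots$. Therefore $\Phi(n)=\lim_{i\to\infty}\Phi_N(2^in)$ exists, and
\[\Phi_N(n)=\Phi(n)+O(\epsilon_n^{N+1}).\]
The limit does not depend on $N$, since $x_n\to\infty$. For $n\leq n'\leq2n$, applying \eqref{eq: slow} to $2^in$ and $2^in'$ shows that $\Phi(n')=\Phi(n)$. So $\Phi$ is a constant, which we call $-a_0$. This proves \eqref{eq: implicit}.

\emph{Step 4: inversion.} Let $\theta_n=(\log n)/x_n$, which tends to $1$. Multiplying \eqref{eq: implicit} by $\epsilon_n$, we find that $(\theta,\beta,\epsilon)=(\theta_n,h_n\epsilon_n,\epsilon_n)$ satisfies, up to an error $O(\epsilon_n^{N+2})$, the equation
\[1=\frac1\theta+\beta-\epsilon\log\theta+\sum_{j=0}^Na_j\theta^j\epsilon^{j+1}.\]
At $(1,0,0)$ the right side has derivative $-1$ in $\theta$. By the implicit function theorem, the equation has an analytic solution $\theta=\Psi_N(\beta,\epsilon)$ near that point, and $\theta_n=\Psi_N(h_n\epsilon_n,\epsilon_n)+O(\epsilon_n^{N+2})$.

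For $k\leq N$, the homogeneous part of degree $k$ of the Taylor series of $\Psi_N$ does not depend on $N$. Write it as $\epsilon^kP_k(\beta/\epsilon)$. Since $\Psi_N(\beta,0)=1/(1-\beta)$, the polynomial $P_k$ is monic of degree $k$. The part of degree one is $\beta+a_0\epsilon$, so $P_1(y)=y+a_0$. As $\E[\Capa(X[0,n])]=\frac{\pi^2}8n\epsilon_n\theta_n$, we obtain \eqref{eq: explicit}.
\end{proof}

\end{document}
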